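\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\m}{\mathbf{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}

\title{On reduction maps in $K$-theory and abelian varieties:\\ prescribing orders at all small primes at once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction.}

For a positive integer $N$, let $N_{<z}$ be the largest divisor of $N$ composed of primes smaller than $z$. Let $B(F)$ be the Mordell-Weil group of an abelian variety $A$ over a number field $F$, or the group $K_{2n+1}(F)$. Let $r_v$ be the reduction map at a prime $v$ of norm $Nv$. Our subject is the following question:
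\begin{quote}
Given $P_1,\ldots,P_s\in B(F)$ and positive integers $m_1,\ldots,m_s$, we want a prime $v$ with
$$(\ord r_v(P_t))_{<z}=m_t\qquad (1\le t\le s).$$
How large may $z$ and the $m_t$ be in terms of $Nv$?
\end{quote}
G. Banaszak, W. Gajda and P. Kraso\'n \cite{BGK}, extending an argument of Ch. Khare and D. Prasad \cite{KP}, made the $l$-parts of the orders of independent points trivial or large, for one prime $l$.\\
S. Bara\'nczuk prescribed these $l$-parts exactly in \cite[Theorem 5.1]{Ba}. R. Pink \cite{Pi} obtained a similar result for abelian varieties.\\
A. Perucca treated a fixed finite set of primes $l$ on products of abelian varieties and tori \cite[Proposition 12]{P1}, and found the valuations which occur for dependent points \cite{P3}.\\
The corresponding densities were studied in \cite{JR}, \cite{LP} and \cite{BP}. In all these results the primes $l$ and the exponents stay fixed while $Nv$ tends to infinity.

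\medskip
We show that $z$ and the $m_t$ may be as large as a fixed power of $Nv$. Put $g=\dim A$, respectively $g=n+1$, and $M=\lcm(m_1,\ldots,m_s)$. If the points are linearly independent and $x\ge x_0M^C$, then Theorem \ref{main} gives $\gg x/(M\log x)^C$ primes $v$ with $Nv\le x$ and
$$\ord r_v(P_t)=m_tf_t\quad(1\le t\le s),\qquad f_1\cdots f_s\ \text{ free of primes }<x^{\delta}.$$
Here $\delta>0$ depends only on $g$, the exponent $C$ only on $g$ and $s$, and $x_0$ does not depend on the $m_t$. Thus the conclusion of \cite[Theorem 5.1]{Ba} holds at \emph{all primes $l$ simultaneously, with $O(g^6)$ exceptions}, the implied constant being absolute. For abelian varieties both ranges are best possible up to the values of $\delta$ and $C$. For dependent points the same is true unless there is an obstruction at a single prime $l$. Theorem \ref{asym} counts the primes $v$ asymptotically as soon as $\log x/\log(Mz)\to\infty$. Products of abelian varieties and tori are included, with no condition on the endomorphisms or on the Galois image. As an application we solve the support problem with the exponents restricted to almost primes.

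The analytic input is the zero-free half-plane for all Dedekind zeta functions, proved in the recent preprint \cite{Li} of B. Liu following \cite{Op}. Remark \ref{without} says what our proof yields without it. The idea of combining a sieve with the Chebotarev theorem comes from work on almost prime values of $\#A(\mathbb F_p)$, done under hypotheses on zeros for non-CM elliptic curves \cite{MM}, \cite{DW} and for generic abelian varieties \cite{Bl}. The Galois description of a reduced point is taken from \cite{Pi} and \cite{JR}, and the use of homotheties from \cite{KP} and \cite{BGK}.

\section{Uniform Mordell-Weil systems.}

We need a version of the axioms of \cite{BGK} and \cite{Ba} which is uniform in $l$. Fix a positive integer $g$, a module $B(F)$ over a ring $\mathcal O$, and points $P_1,\ldots,P_s\in B(F)$.

\medskip
\noindent\textit{Notation.}

\smallskip
\noindent\begin{tabular}{lp{0.76\textwidth}}
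$l$, $\val_l$ & a prime number and the $l$-adic valuation\\
$G_F$ & the absolute Galois group of $F$\\
$\kappa_v$, $p_v$, $Fr_v$ & the residue field at $v$, its characteristic, and an arithmetic Frobenius element in $G_F$\\
$T_l$, $\rho_l$ & a free $\Z_l$-module of rank $d\ge1$, independent of $l$, and a continuous representation of $G_F$ on it; $V_l=T_l\otimes\Q_l$\\
$\phi_{l,t}$ & a continuous cocycle $G_F\to T_l$ attached to $P_t$; $\phi_l=(\phi_{l,1},\ldots,\phi_{l,s})$\\
$\tilde\rho_l(\sigma)$ & the affine map $\xi\mapsto\rho_l(\sigma)\xi+\phi_l(\sigma)$ of $V_l^s$, also viewed as the matrix $\left(\begin{smallmatrix}\rho_l(\sigma)&\phi_l(\sigma)\\0&1\end{smallmatrix}\right)\in GL_{d+s}(\Z_l)$\\
$\Lambda_l$, $W_l$ & the group of translations $\phi_l(\Ker\rho_l)\subset T_l^s$ and its $\Q_l$-span; both are stable under $\rho_l(G_F)$
\end{tabular}

\medskip
For all but finitely many primes $v$, called \emph{good}, we are given a finite abelian group $B_v(\kappa_v)$ containing the reductions $r_v(P_t)$. Its $l$-primary part is $B_v(\kappa_v)_l$. We require the following, with a positive integer $c$ independent of $l$.

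\begin{description}
\item[(C1)] For good $v$ we have $\#B_v(\kappa_v)\le(4Nv)^g$. If moreover $l\ne p_v$, then $\tilde\rho_l$ is unramified at $v$, and there is an isomorphism $B_v(\kappa_v)_l\cong T_l/(Fr_v-1)T_l$ taking the $l$-component of each $r_v(P_t)$ to the class of $\phi_{l,t}(Fr_v)$.
\item[(C2)] For some finite Galois extension $F'/F$, the image of $G_{F'}$ under $\tilde\rho=(\tilde\rho_l)_l$ is $\prod_l\tilde\rho_l(G_{F'})$.
\item[(C3)] There is a decomposition of Galois modules $T_l=T_l'\oplus T_l''$ with $\rk T_l'+2\rk T_l''\le2g$, such that $h(u^c)\in\rho_l(G_F)$ for all $u\in\Z_l^\times$. Here $h(y)$ acts by $y$ on $T_l'$ and by $y^2$ on $T_l''$.
\item[(C4)] We have $c(W_l\cap T_l^s)\subset\Lambda_l$. If $P_1,\ldots,P_s$ are linearly independent over $\mathcal O$, then $W_l=V_l^s$.
\end{description}

\begin{defn}
Data satisfying (C1)--(C4) form a \textbf{uniform Mordell-Weil system}. A tuple $\m=(m_1,\ldots,m_s)$ of positive integers is \textbf{admissible} if for each $l$ there is at least one good prime $v\nmid l$, depending on $l$, such that $\val_l(\ord r_v(P_t))=\val_l(m_t)$ for all $t$.
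\end{defn}

We always write $M=\lcm(m_1,\ldots,m_s)$. Implied constants may depend on the system, including the points, but on nothing else.

\section{Examples of uniform systems.}\label{examples}

\textbf{Abelian varieties and tori.}\\
Let $A=A'\times A''\neq0$, with $A'$ an abelian variety and $A''$ a torus over $F$. Put $B(L)=A(L)$, $\mathcal O=\End_F(A)$, $g=\dim A$, $T_l'=T_l(A')$ and $T_l''=T_l(A'')$. The good primes are those of an open subset of $\mathrm{Spec}\,\mathcal O_F$ over which $A$ extends to the product of an abelian scheme and a torus, and the $P_t$ extend to sections. We use three known facts.
\begin{itemize}
\item There is $c\ge1$ such that, for all $l$, the Galois image on $T_l(A')$ contains the $c$-th power of every homothety (Serre; see \cite[Th\'eor\`eme 3]{Wi}).
\item A connected algebraic subgroup of $A^s$ is again the product of an abelian variety and a torus. The point $(P_1,\ldots,P_s)$ generates a Zariski dense subgroup of $A^s$ if and only if the $P_t$ are linearly independent over $\mathcal O$ \cite[Section 2]{P1}.
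\item If $R\in A(F)$ generates a Zariski dense subgroup of $A$, then the index of the Kummer group $G(F(A[N],\frac1NR)/F(A[N]))$ in $A[N]$ is bounded independently of $N$ (\cite[Theorem 1]{Be}, after \cite{Ri}).
\end{itemize}

\noindent\textbf{Odd $K$-groups of number fields.}\\
For $n\ge1$ put $B(L)=K_{2n+1}(L)=K_{2n+1}(\mathcal O_L)$, $\mathcal O=\Z$, $g=n+1$ and $T_l=T_l'=\Z_l(n+1)$. All primes are good. (The case $n=0$ is the torus $\mathbb G_m$.) The following results of Quillen, Soul\'e, Suslin, Rost and Voevodsky can be found in \cite[IV.1, IV.6, V.6, VI.1, VI.8]{We}.
\begin{itemize}
\item $K_{2n+1}(\bar F)$ is divisible, with torsion subgroup $\Q/\Z(n+1)$. Reduction maps its prime-to-$p_v$ torsion isomorphically onto $K_{2n+1}(\bar\kappa_v)$. The Frobenius invariants of the latter group form $K_{2n+1}(\kappa_v)$, of order $Nv^{n+1}-1$.
\item For a number field $L$ the group $B(L)$ is finitely generated. If $L$ is totally imaginary, there are natural isomorphisms $B(L)\otimes\Z_l\cong H^1(G_L,T_l)$ for all $l$.
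\end{itemize}
By inflation and restriction, $B(\bar F)^{G_L}=B(L)$ for totally imaginary $L$. Hence $B(\bar F)^{G_F}$ is finitely generated. The kernel of $B(F)\to B(\bar F)$ is torsion, by the transfer.

\medskip
In both examples choose $R_j\in B(\bar F)$ with $R_0=P_t$ and $lR_{j+1}=R_j$, and put $\phi_{l,t}(\sigma)=(\sigma R_j-R_j)_j$.

\begin{prop}
In both examples (C1)--(C4) hold for arbitrary $P_1,\ldots,P_s$.
\end{prop}

\begin{proof}
(C1) The bound for $\#B_v(\kappa_v)$ is standard. For $l\ne p_v$, reduction is bijective on $l$-primary torsion and equivariant for the decomposition group. So inertia fixes $T_l$ and the $R_j$, and $B_v(\kappa_v)_l=(V_l/T_l)^{Fr_v}$. This group is finite. Therefore $Fr_v-1$ is invertible on $V_l$ and maps the group isomorphically onto $T_l/(Fr_v-1)T_l$. Let $\xi_j$ be the $l$-primary torsion point which reduces to the $l$-component of the reduction of $R_j$. Then $\xi=(\xi_j)_j\in V_l$ represents the $l$-component of $r_v(P_t)$, and $Fr_vR_j-R_j=Fr_v\xi_j-\xi_j$. Thus $(Fr_v-1)\xi=\phi_{l,t}(Fr_v)$.

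(C2) Serre \cite[Th\'eor\`emes 1, 1$'$]{S2} proved this for any family of $l$-adic representations of bounded dimension such that, over some finite extension and for $l\ne p_v$, the image of inertia at $v$ is a pro-$l$ group, trivial for $v$ outside a fixed finite set. The $\rho_l$ have this property, by the semistable reduction theorem in the first example. So do the $\tilde\rho_l$, by (C1) and because $T_l^s$ is a pro-$l$ group.

(C3) If $A'\ne0$, apply the theorem on homotheties over a splitting field of $A''$. By the Weil pairing, an element acting by $y$ on $T_l'$ acts by $y^2$ on $T_l''$. In the remaining cases use the fact that the cyclotomic character of a number field has image of bounded index in $\Z_l^\times$.

(C4) Let $u=2$ for odd $l$, and $u=3$ for $l=2$. Choose $\gamma\in G_F$ with $\rho_l(\gamma)=h(u^c)$, a central element of $\rho_l(G_F)$. Multiplying $P=(P_1,\ldots,P_s)$ by a positive integer multiplies $\Lambda_l$ by that integer, so we may do this freely. We may also enlarge $c$ at the end.

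In the first example we may therefore assume that the Zariski closure $A_P$ of $\Z P$ is connected. Take the division points in $A_P$, which does not affect $\Lambda_l$. Then $\Lambda_l$ lies in the saturated submodule $T_l(A_P)$ of $T_l^s$. As $\sigma$ runs over the elements acting trivially on $T_l(A_P)$, the vectors $\phi_l(\sigma)$ cover $N_0T_l(A_P)$, with $N_0\geq1$ independent of $l$, by \cite{Be} and compactness. The commutator $\gamma\sigma\gamma^{-1}\sigma^{-1}$ lies in $\Ker\rho_l$, and its image under $\phi_l$ is $(h(u^c)-1)\phi_l(\sigma)$. Hence
$$N_0(u^c-1)(u^{2c}-1)T_l(A_P)\subset\Lambda_l\subset T_l(A_P).$$
For independent points $A_P=A^s$. This proves (C4).

In the second example we may assume that the $P_t$ generate a free group. Then $P$ is obtained from a basis of this group by a left invertible integer matrix, so it suffices to treat independent points. Suppose that $T_l^s/\Lambda_l$ has a cyclic quotient of order $l^j>1$. Then there is $R=\sum a_tP_t$, with integers $a_t$ not all divisible by $l$, whose cocycle vanishes modulo $l^j$ on $\Ker\rho_l$. Its class in $H^1(G_F,T_l/l^j)$ comes from the abelian group $\rho_l(G_F)$, so it is killed by $u^c-1$ (Sah's lemma). Thus $(u^c-1)R\in l^jB(\bar F)^{G_F}$. Since $B(\bar F)^{G_F}$ is finitely generated, there is $N_1\ge1$ such that, for each $t$, some homomorphism from this group to $\Z$ takes $P_t$ to $N_1$ and the other points to $0$. Hence $l^j$ divides $(u^c-1)N_1$, and this integer kills $T_l^s/\Lambda_l$.
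\end{proof}

\section{Kummer theory at one prime $l$.}

Fix a uniform Mordell-Weil system. Put $\G=\tilde\rho(G_F)$, $\Gamma_l=\tilde\rho_l(G_{F'})$ and $\Gamma=\prod_l\Gamma_l$. By (C2), $\Gamma$ is an open normal subgroup of $\G$. Let $\mu$ be the Haar probability measure on $\G$, and let $\mu_Y$ be its normalized restriction to a coset $Y$ of $\Gamma$. The components $\sigma_l$ of $\sigma$ are independent under $\mu_Y$. We replace $c$ by $c[F':F]$. Then $\Gamma_l$ contains the translations by $W_l\cap cT_l^s$, and an element with linear part $h(u^c)$ for each $u\in\Z_l^\times$.

We regard $\rho_l$ and $\phi_{l,t}$ as functions of $\sigma_l$. Put
$$a_l(\sigma)=\val_l\det(\rho_l(\sigma)-1).$$
If $a_l(\sigma)$ is finite, let $o_{l,t}(\sigma)$ be the order of $\phi_{l,t}(\sigma)$ in $T_l/(\rho_l(\sigma)-1)T_l$, a group with $l^{a_l(\sigma)}$ elements. In this case $\sigma_l$ has the unique fixed point $(1-\rho_l(\sigma))^{-1}\phi_l(\sigma)$ in $V_l^s$, and $o_{l,t}(\sigma)$ is also the order of its $t$-th coordinate in $V_l/T_l$. So $a_l$ and $o_{l,t}$ are class functions. For good $v\nmid l$, (C1) says that
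\begin{equation}\label{frob}
a_l(Fr_v)=\val_l\#B_v(\kappa_v),\qquad o_{l,t}(Fr_v)=l^{\val_l(\ord r_v(P_t))}.
\end{equation}

\begin{lem}\label{congruence}
Suppose that $l^jT_l\subset(\rho_l(\sigma)-1)T_l$, as is the case for $j=a_l(\sigma)<\infty$. If $\sigma'_l\equiv\sigma_l\pmod{l^{j+1}}$, then $a_l$ and all $o_{l,t}$ take the same values at $\sigma'$ as at $\sigma$.
\end{lem}

\begin{proof}
We have $\rho_l(\sigma')-1=(\rho_l(\sigma)-1)(1+lE)$ with $E\in\End(T_l)$. So the two maps have the same image, and this image contains $\phi_{l,t}(\sigma')-\phi_{l,t}(\sigma)$.
\end{proof}

\begin{lem}\label{tail}
For all $Y$, all $l$ and all integers $a\ge1$ we have $\mu_Y(a_l\ge a)\le 8cg\,l^{-\lceil a/2g\rceil}$.
\end{lem}

\begin{proof}
The distribution of $\rho_l(\sigma)$ under $\mu_Y$ is invariant under multiplication by $h(y)$, for $y$ in the group of $c$-th powers of $\Z_l^\times$. By Fubini's theorem it suffices to bound, for fixed $\sigma$, the proportion of such $y$ for which $l^a$ divides $\det(\rho_l(\sigma)h(y)-1)$. This is a polynomial in $y$ of degree at most $2g$, whose leading coefficient is a unit. So the difference between $y$ and one of the roots has valuation at least $a/2g$. This confines $y$ to $2g$ classes modulo $l^j$, where $j=\lceil a/2g\rceil$. Each class has measure at most $2l^{-j}$ in $\Z_l^\times$, and the $c$-th powers have index at most $2c$.
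\end{proof}

The next lemma shows that any orders which occur at all occur inside $\Gamma_l$, and are forced there by a congruence of small modulus.

\begin{lem}\label{local}
There are integers $b_l\ge0$, almost all zero, with the following property. Let $k_1,\ldots,k_s\ge0$ and $k=\max k_t$. Assume that the points $P_t$ are linearly independent over $\mathcal O$, or that some $\sigma\in\G$ has $a_l(\sigma)<\infty$ and $o_{l,t}(\sigma)=l^{k_t}$ for all $t$. Then there is $\tau\in\Gamma_l$ with
$$l^{k+b_l}T_l\subset(\rho_l(\tau)-1)T_l\qquad\text{and}\qquad o_{l,t}(\tau)=l^{k_t}\quad(1\le t\le s).$$
\end{lem}

\begin{proof}
In the first case let $\xi\in V_l^s$ be any vector whose coordinates have orders $l^{k_t}$ in $V_l/T_l$. In the second case let $\xi$ be the fixed point of $\sigma_l$.

If $\gamma\in\Gamma_l$ has linear part $h(y)$, then $\gamma\xi-\xi\in W_l$. In the first case this holds because $W_l=V_l^s$. In the second, $\sigma_l\gamma$ and $\gamma\sigma_l$ have the same linear part, so they differ by a translation from $\Lambda_l$. Evaluating both at $\xi$ we get
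$$(\rho_l(\sigma)-1)(\gamma\xi-\xi)=\sigma_l\gamma\xi-\gamma\xi\in W_l.$$
The claim follows, since $\rho_l(\sigma)-1$ is invertible and preserves $W_l$.

We now choose $\gamma$ so that $\gamma\xi-\xi=(h(y)-1)\xi+\phi_l(\gamma)$ also lies in $cT_l^s$, and $\val_l(y^2-1)\le k+b_l$. If $l\nmid2c(4^c-1)$, put $b_l=0$, and take $y=2^c$ for $k=0$ and $y=(1+l^k)^c$ for $k>0$. For the other $l$ put $N=\#GL_{d+s}(\Z/c)$, and let $\gamma$ be the $N$-th power of an element with linear part $h((1+l^{k+2})^c)$. Then $\phi_l(\gamma)\in cT_l^s$ and $\val_l(y-1)=k+2+\val_l(cN)$, so $b_l=3+\val_l(cN)$ will do.

The translation by $\xi-\gamma\xi$ now belongs to $\Gamma_l$. Let $\tau$ be $\gamma$ followed by this translation. It fixes $\xi$ and has linear part $h(y)$, which gives both assertions.
\end{proof}

\section{Sieve for Frobenius elements.}

We use the following result of B. Liu \cite[Theorem 17.1, Corollary 19.2]{Li}.

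\begin{thm}\label{qrh}
There is an absolute constant $\theta\in[\frac12,1)$ such that no Dedekind zeta function has a zero with real part greater than $\theta$.
\end{thm}

Let $L/F$ be a finite Galois extension, $d_L$ the absolute discriminant of $L$, and $\mathcal C$ a conjugacy class of $G(L/F)$. By \cite[Theorem 1.1]{FSW}, which extends the theorem of Lagarias and Odlyzko \cite{LO} to such half-planes, the number of unramified $v$ with $Nv\le x$ and $Fr_v\in\mathcal C$ is
\begin{equation}\label{cheb}
\frac{\#\mathcal C}{[L:F]}\Li(x)+O\bigl(x^\theta(\log|d_L|+[L:\Q]\log x)\bigr)\qquad(x\ge2).
\end{equation}
From now on
$$\eta=\frac{1-\theta}{10},\qquad \alpha=\frac{10g^3}{\eta},\qquad w=2g(2g+s).$$

For good $v$ let $\nu_v$ be the distribution of $\gamma\tilde\rho(Fr_v)\gamma^{-1}$, where $\gamma$ is distributed according to $\mu$. Let $\nu_x$ be the sum of the $\nu_v$ over the good $v$ with $Nv\le x$. We say that $U\subset\G$ has \emph{level at most $H$} if there are positive integers $q_1,q_2$ with $q_1^wq_2^{4g^2}\le H$ such that membership of $\sigma$ in $U$ depends only on the coset $\sigma\Gamma$, on $\sigma$ modulo $q_1$, and on the linear part of $\sigma$ modulo $q_2$. The level of an intersection is at most the product of the levels.

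\begin{lem}\label{level}
If $U$ has level at most $x^{2\eta}$, then $\nu_x(U)=\mu(U)\Li(x)+O(x^{1-5\eta})$.
\end{lem}

\begin{proof}
Put $H=x^{2\eta}$. The set $U$ is the preimage of a subset $\bar U$ of $G(L/F)$, where $[L:F]\le[F':F]H$ and $L$ is unramified outside $q_1q_2$ and a fixed finite set. Hence $\log|d_L|\ll H\log x$ by \cite[Proposition 6]{S1}, and $O(\log x)$ primes ramify. An unramified good prime with Frobenius class $\mathcal C$ contributes $\#(\mathcal C\cap\bar U)/\#\mathcal C$ to $\nu_x(U)$. Summing (\ref{cheb}) with these weights gives the main term, with error $O(H^2x^\theta\log x)$.
\end{proof}

The constant in Lemma \ref{tail} depends on $c$. An argument in the style of Chebyshev removes this dependence on average over $l$.

\begin{lem}\label{dimension}
Put $\omega_Y(l)=\mu_Y(a_l\ge1)$. There is $l_0$ such that for all $Y$ and all $2\le z_1\le z_2$
$$\prod_{z_1\le l<z_2,\ l\ge l_0}(1-\omega_Y(l))^{-1}\le e^{\alpha}\Bigl(\frac{\log z_2}{\log z_1}\Bigr)^{\alpha}.$$
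\end{lem}

\begin{proof}
For large $z$ put $x=z^{4g^2/\eta}$. By (\ref{frob}), every $l\ne p_v$ with $a_l(Fr_v)\ge1$ divides $\#B_v(\kappa_v)$. So (C1) gives
$$\sum_{l\le z}\nu_x\bigl(Y\cap\{a_l\ge1\}\bigr)\log l\le\nu_x(Y)\,(g\log4x+\log z).$$
All sets here have level at most $x^\eta$, and $z\le x^\eta$. Apply Lemma \ref{level} and divide by $\mu(Y)\Li(x)$. We obtain
$$\sum_{l\le z}\omega_Y(l)\log l\le\bigl(4g^3/\eta+1+o(1)\bigr)\log z\le\tfrac12\alpha\log z$$
for all $z\ge l_0$, say. By Lemma \ref{tail} we may also assume that $\omega_Y(l)\le\frac12$ for $l\ge l_0$. Then $-\log(1-\omega_Y(l))\le2\omega_Y(l)$ for these $l$, and $\sum_{l_0\le l\le z}2\omega_Y(l)\log l\le\alpha\log z$ for every $z\ge1$. By partial summation the logarithm of the product is at most $\alpha+\alpha\log(\log z_2/\log z_1)$.
\end{proof}

\begin{prop}\label{sieve}
Let $b\ge1$, $z\geq2$, and let $\mathcal P$ be a set of primes in $[l_0,z)$. For $l\in\mathcal P$ let $E_l\subset\{a_l\ge1\}$ be a set of level at most $l^b$, defined by a condition on $\sigma_l$. Let $U$ be a set of level at most $x^\eta$, defined by conditions on $\sigma\Gamma$ and on the $\sigma_l$ with $l\notin\mathcal P$. Put
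$$U^*=U\setminus\bigcup_{l\in\mathcal P}E_l,\qquad\beta=\frac{\eta\log x}{b\log z}.$$
If $\beta\ge9\alpha+1$, then
$$|\nu_x(U^*)-\mu(U^*)\Li(x)|\le e^{19\alpha-\beta}\mu(U^*)\Li(x)+O(x^{1-4\eta}).$$
\end{prop}

\begin{proof}
We recall the fundamental lemma of the sieve \cite[Lemma 6.8]{FI}. Let $\Pi$ be the product of the primes below $z$, and let $D=z^\beta$ with $\beta\ge9\alpha+1$. There are weights $\lambda_j^\pm\in[-1,1]$, supported on the divisors $j\le D$ of $\Pi$, with two properties. First, for $N\mid\Pi$ the indicator of $N=1$ lies between $\sum_{j\mid N}\lambda_j^-$ and $\sum_{j\mid N}\lambda_j^+$. Second, let $f$ be multiplicative, with $0\le f(l)<1$ and $\prod_{z_1\le l<z_2}(1-f(l))^{-1}\le J(\log z_2/\log z_1)^\alpha$ whenever $2\le z_1\le z_2\le z$. Then
$$\Bigl|\sum_j\lambda_j^\pm f(j)-\prod_{l<z}(1-f(l))\Bigr|\le e^{9\alpha-\beta}J^{10}\prod_{l<z}(1-f(l)).$$

By additivity we may assume that $U$ lies in one coset $Y$. Put $E_l=\emptyset$ for $l\notin\mathcal P$, and $f(l)=\mu_Y(E_l)$. Lemma \ref{dimension} allows $J=e^\alpha$. For $j\mid\Pi$ let $U_j=U\cap\bigcap_{l\mid j}E_l$. The first property gives
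$$\sum_j\lambda_j^-\nu_x(U_j)\le\nu_x(U^*)\le\sum_j\lambda_j^+\nu_x(U_j).$$
By independence, $\mu(U_j)=\mu(U)f(j)$ and $\mu(U^*)=\mu(U)\prod_{l<z}(1-f(l))$. For $j\le D=x^{\eta/b}$ the set $U_j$ has level at most $x^{2\eta}$. Apply Lemma \ref{level} to these at most $x^\eta$ sets, and then the second property.
\end{proof}

\section{Main technical results.}

Suppose that $z\ge2$ and that all prime factors of $M$ are smaller than $z$. Let $\pi(x;\m,z)$ be the number of good primes $v$ with $Nv\le x$ and
\begin{equation}\label{goal}
(\ord r_v(P_t))_{<z}=m_t\qquad(1\le t\le s).
\end{equation}
Let $\Omega(\m,z)$ be the set of $\sigma\in\G$ with $a_l(\sigma)<\infty$ and $o_{l,t}(\sigma)=l^{\val_l(m_t)}$ for all $l<z$ and all $t$. Only $O(z)$ primes $v$ have $p_v<z$, so (\ref{frob}) gives
\begin{equation}\label{count}
\pi(x;\m,z)=\nu_x(\Omega(\m,z))+O(z).
\end{equation}

\begin{thm}\label{main}
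Let $P_1,\ldots,P_s$ be the points of a uniform Mordell-Weil system, and put
$$\delta=\frac{\eta^2}{800g^5},\qquad C=\frac1\delta+\frac{2w}{\eta}.$$
There is $x_0$, independent of $\m$, with the following property. If $\m$ is admissible, then
$$\pi(x;\m,x^\delta)\gg\frac{x}{(M\log x)^C}\qquad\text{for all }x\ge x_0M^C.$$
If $P_1,\ldots,P_s$ are linearly independent over $\mathcal O$, then every $\m$ is admissible.
\end{thm}

Admissibility is necessary: if it fails at $l$, then (\ref{goal}) with $z>l$ forces $v\mid l$, and $\pi(x;\m,x^\delta)$ stays bounded.

\begin{proof}
We prove the lower bound assuming that $\m$ is admissible or that the points are independent. The last assertion then follows from the necessity just noted.

\medskip
\textbf{Step 1.} Let $S$ be the set of primes which divide $M$ or are smaller than $l_0$. For $l\in S$ we can apply Lemma \ref{local} with $k_t=\val_l(m_t)$, using (\ref{frob}) in the admissible case. Let $\tau_l\in\Gamma_l$ be the resulting element, and put
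$$U=\{\sigma\in\Gamma:\ \sigma_l\equiv\tau_l\ (\mathrm{mod}\ l^{\val_l(M)+b_l+1})\ \text{ for all }l\in S\}.$$
This set is nonempty because $\Gamma=\prod\Gamma_l$. The product of the moduli is $O(M^2)$, as almost all $b_l$ vanish. So $U$ has level $O(M^{2w})$, and $\mu(U)\gg M^{-2w}$. By Lemma \ref{congruence}, $o_{l,t}=l^{\val_l(m_t)}$ on $U$ for all $l\in S$ and all $t$.

\medskip
\textbf{Step 2.} Let $z\ge2$ exceed the prime factors of $M$. Let $\mathcal P$ be the set of primes $l<z$ outside $S$, and let $E_l=\{a_l\ge1\}$. This set depends only on the linear part modulo $l$, so its level is at most $l^{4g^2}$. Outside $E_l$ all $o_{l,t}$ equal $1$. Hence $U^*\subset\Omega(\m,z)$, and Lemma \ref{dimension} gives
\begin{equation}\label{lower}
\mu(\Omega(\m,z))\ge\mu(U^*)=\mu(U)\prod_{l\in\mathcal P}(1-\omega_\Gamma(l))\gg M^{-2w}(\log z)^{-\alpha}.
\end{equation}

\medskip
\textbf{Step 3.} Take $z=x^\delta$. If $x\ge x_0M^C$ with $x_0$ large, then $z>M$, $M^{2w}\le x^\eta$, and $U$ has level at most $x^\eta$. Proposition \ref{sieve} applies with $b=4g^2$ and $\beta=20\alpha$. Together with (\ref{count}) it gives
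$$\pi(x;\m,x^\delta)\ge(1-e^{-\alpha})\mu(U^*)\Li(x)-O(x^{1-4\eta}).$$
By (\ref{lower}) the first term is $\gg xM^{-2w}(\log x)^{-\alpha-1}\ge x^{1-\eta}(\log x)^{-\alpha-1}$, so it dominates for large $x_0$. Finally, $C$ exceeds both $2w$ and $\alpha+1$.
\end{proof}

\begin{thm}\label{asym}
In any uniform Mordell-Weil system the primes $v$ satisfying (\ref{goal}) have a natural density $\mathfrak d(\m,z)$. There is $\varepsilon>0$, depending only on $g$ and $s$, such that for $z\le x^\varepsilon$ and $M\le x$
$$\pi(x;\m,z)=\mathfrak d(\m,z)\Li(x)\Bigl(1+O\bigl(e^{-\varepsilon\log x/\log z}\bigr)\Bigr)+O(x^{1-\varepsilon}).$$
For admissible $\m$ we have $\mathfrak d(\m,z)\gg M^{-2w}(\log z)^{-\alpha}$, and therefore
$$\pi(x;\m,z)\sim\mathfrak d(\m,z)\Li(x)\qquad\text{as }\ \frac{\log x}{\log(Mz)}\to\infty.$$
\end{thm}

\begin{proof}
The set $\Omega=\Omega(\m,z)$ need not have finite level, so we cut it into pieces. We may assume that $x$ is large. Put
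$$b=8gw,\qquad\varepsilon=\frac{\eta}{b(9\alpha+1)},\qquad y=x^{\eta/3w},$$
so that $z^{8g}\le y$.

\medskip
\textbf{Step 1.} Let $S$ be the set of primes $l<z$ which divide $M$ or are smaller than $l_0$. Let $\mathcal Q$ be the set of positive integers composed of primes below $z$, in which every prime outside $S$ has exponent $0$ or at least $8g$. For $\sigma\in\Omega$ let $q(\sigma)\in\mathcal Q$ be the product of the $l^{a_l(\sigma)}$ over those $l<z$ for which $l\in S$ or $a_l(\sigma)\ge8g$. Let $\Omega_q$ be the part of $\Omega$ where $q(\sigma)=q$. It is empty unless $M\mid q$, since $o_{l,t}$ divides $l^{a_l}$.

\medskip
\textbf{Step 2.} Let $q\in\mathcal Q$ with $M\mid q$ and $q\le y$. Define $U\subset\G$ by the conditions $a_l=\val_l(q)$ and $o_{l,t}=l^{\val_l(m_t)}$, for all $t$ and all $l$ which lie in $S$ or divide $q$. By Lemma \ref{congruence} these are congruence conditions to a modulus $O(q^2)$. So $U$ has level at most $x^\eta$.

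Let $\mathcal P$ consist of the other primes below $z$. For $l\in\mathcal P$ let $E_l$ be the complement of the set where $a_l<8g$ and all $o_{l,t}$ equal $1$. It lies in $\{a_l\ge1\}$ and is defined modulo $l^{8g}$, so its level is at most $l^b$. Now $\Omega_q=U^*$, and Proposition \ref{sieve} applies. Summing over $q\le y$ we get, for the union $\Omega'$ of these $\Omega_q$,
$$\nu_x(\Omega')=\mu(\Omega')\Li(x)\Bigl(1+O\bigl(e^{-\varepsilon\log x/\log z}\bigr)\Bigr)+O(x^{1-3\eta}).$$

\medskip
\textbf{Step 3.} Any $q\in\mathcal Q$ other than $1$ can be divided by a factor $l$ or $l^{8g}$ without leaving $\mathcal Q$, and this factor is at most $y$. So if $q(\sigma)>y$, then $q(\sigma)$ has a divisor $q\in\mathcal Q$ with $y<q\le y^2$. Hence $\Omega\setminus\Omega'$ is covered by the sets
$$Z_q=\{\sigma\in\G:\ a_l(\sigma)\ge\val_l(q)\text{ for all }l\mid q\},\qquad q\in\mathcal Q,\quad y<q\le y^2.$$
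They have level at most $x^\eta$. Lemma \ref{tail} and independence on each coset give $\mu(Z_q)\le q^{-1/2g}\prod_{l\mid q}8cg$. Since $q^{-1/2g}\le y^{-1/4g}q^{-1/4g}$, we have
$$\sum_q\mu(Z_q)\le y^{-1/4g}\prod_{l\in S}\bigl(1+O(l^{-1/4g})\bigr)\prod_{l\notin S}\bigl(1+O(l^{-2})\bigr)\ll y^{-1/5g}.$$
Here the product over $S$ is $x^{o(1)}$ because $M\le x$. By Lemma \ref{level}, both $\nu_x(\Omega\setminus\Omega')$ and $\mu(\Omega\setminus\Omega')\Li(x)$ are
$$\ll xy^{-1/5g}+y^2x^{1-5\eta}\ll x^{1-\varepsilon}.$$

\medskip
\textbf{Step 4.} Steps 2 and 3 and (\ref{count}) prove the formula with $\mu(\Omega)$ in place of $\mathfrak d(\m,z)$. Letting $x\to\infty$ with $\m$ and $z$ fixed, we see that the density exists and equals $\mu(\Omega)$. Its lower bound is (\ref{lower}).
\end{proof}

\begin{rem}
Condition (\ref{goal}) implies that $M$ divides $\#B_v(\kappa_v)$, so $Nv\ge\frac14M^{1/g}$. Hence a power of $M$ is needed in Theorem \ref{main}. If $z>(4x)^g$, then (\ref{goal}) implies $m_1r_v(P_1)=0$. For a nontorsion point of $A(F)$ this happens for only finitely many $v$, so there $\delta$ cannot exceed $g$. We do not determine the best values of $\delta$ and $C$. In particular we do not decide when the cofactors $\ord r_v(P_t)/m_t$ can be made prime, a question of the same kind as the conjecture of Koblitz studied in \cite{DW}.
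\end{rem}

\begin{rem}\label{without}
Theorem \ref{qrh} enters only through Lemma \ref{level}. One may use instead the unconditional theorem of \cite{LO}, with Stark's bound \cite{St} for the exceptional zero of the normal closure of $L$. This gives the lemma for levels up to a small power of $\log x$, with error $O(x\exp(-(\log x)^{1/3}))$. Lemma \ref{dimension} then follows from Lemma \ref{tail}, with $\alpha$ depending on the system. The same three steps prove the lower bound of Theorem \ref{main} in the smaller range $M<z=(\log x)^{\delta'}$, with $\delta'$ and $C$ depending on the system.
\end{rem}

\section{Corollaries of Theorem \ref{main}.}

For a prime $v$ counted in Theorem \ref{main}, write $\ord r_v(P_t)=m_tf_t$. The integer $f=\lcm(f_1,\ldots,f_s)$ divides $\#B_v(\kappa_v)\le(4x)^g$, and its prime factors are at least $x^\delta>M$. Their number, counted with multiplicity as always below, is therefore at most $2g/\delta=c_0g^6$. Here $c_0=1600/\eta^2$ is an absolute constant. For the examples of Section \ref{examples} we obtain the following statements.

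\begin{thm}
Let $n\ge0$, and let $P_1,\ldots,P_s\in K_{2n+1}(F)$ be linearly independent over $\Z$. For all positive integers $m_1,\ldots,m_s$ there are infinitely many $v$ such that each $r_v(P_t)\in K_{2n+1}(\kappa_v)$ has order $m_tf_t$, where $\lcm(f_1,\ldots,f_s)$ is prime to $M$ and is a product of at most $c_0(n+1)^6$ primes, each at least $(Nv)^\delta$. The smallest such $v$ has $Nv\ll M^C$.
\end{thm}

\begin{thm}
Let $A$ be the product of an abelian variety and a torus over $F$, of dimension $g\geq1$. Let $P_1,\ldots,P_s\in A(F)$ be linearly independent over $\End_F(A)$. For all positive integers $m_1,\ldots,m_s$ there are infinitely many $v$ such that each $r_v(P_t)\in A_v(\kappa_v)$ has order $m_tf_t$, where $\lcm(f_1,\ldots,f_s)$ is prime to $M$ and is a product of at most $c_0g^6$ primes, each at least $(Nv)^\delta$. The smallest such $v$ has $Nv\ll M^C$.
\end{thm}

Both theorems hold for dependent points when $\m$ is admissible. We can also prescribe the valuations, with no exceptions, on sets of primes $l$ of positive density.

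\begin{cor}
Let $\m$ be admissible and let $q\ge1$. For all but at most $c_0g^6$ residue classes $a$ modulo $q$, there are infinitely many $v$ such that
$$\val_l(\ord r_v(P_t))=\val_l(m_t)\qquad\text{for all $t$ and all primes }l\equiv a\pmod q.$$
\end{cor}

\begin{proof}
If a class fails, it contains a prime factor of $f$ for all but finitely many of the primes $v$ found above. But $f$ has at most $c_0g^6$ prime factors.
\end{proof}

\section{Support problem with almost prime exponents.}

The solutions of the support problem in \cite{CS}, \cite{KP}, \cite{La} and \cite{Ba} assume the implication below for all exponents $N$. Theorem \ref{main} lets us keep only a set of exponents of density zero.

\begin{thm}
Let $B(F)$ be one of the groups of Section \ref{examples}. Let $P,Q\in B(F)$, and suppose that no nonzero element of $\mathcal O$ kills $P$. Assume that for all $v$ outside a fixed finite set, and all positive integers $N$ with at most $c_0g^6$ prime factors,
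$$N\,r_v(P)=0\quad\text{implies}\quad N\,r_v(Q)=0.$$
Then $Q=\psi P$ in $B(\bar F)$ for some $\psi\in\mathcal O$.
\end{thm}

\begin{proof}
\textbf{Step 1.} We claim that for every $l$ and every good $v\nmid l$
\begin{equation}\label{radical}
l\nmid\ord r_v(P)\quad\text{implies}\quad l\nmid\ord r_v(Q).
\end{equation}
Suppose that this fails for $l$ and $v_0$. For a prime $l'$ not dividing $p_{v_0}\ord r_{v_0}(P)$ put $v(l')=v_0$. For each of the finitely many other $l'$, Theorem \ref{main} applied to $P$ gives a good $v(l')\nmid l'$ at which the order of $P$ is prime to $l'$. Define $m$ by $\val_{l'}(m)=\val_{l'}(\ord r_{v(l')}(Q))$. Then $l\mid m$, and $(1,m)$ is admissible for the pair $(P,Q)$. So for infinitely many $v$ the integer $N=\ord r_v(P)$ is prime to $l$ and has at most $c_0g^6$ prime factors, while $l\mid\ord r_v(Q)$. This contradicts the assumption.

The rest of the argument is close to \cite[Proposition 9]{P2}.

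\medskip
\textbf{Step 2.} Let $B(F)=A(F)$, and let $A_0$ be the identity component of the Zariski closure of $\Z(P,Q)$ in $A^2$. The first projection $A_0\to A$ is onto, hence onto on torsion points. As $A_0(\bar F)$ is divisible, there is a torsion point $\zeta$ with $(P,Q-\zeta)\in A_0$. For any such $\zeta$ this point generates a dense subgroup of $A_0$. Theorem \ref{main} for $A_0$ over $F(\zeta)$ gives, for each $l$, infinitely many primes at which $P$ and $Q-\zeta$ have orders prime to $l$. By (\ref{radical}) and the injectivity of reduction on $l$-primary torsion, $\zeta=0$. Thus $(P,Q)\in A_0$, and the kernel of $A_0\to A$ has no nonzero torsion point, so it is trivial. Hence $A_0$ is the graph of an endomorphism $\psi$ defined over $F$.

\medskip
\textbf{Step 3.} Let $B(F)=K_{2n+1}(F)$. By (\ref{radical}) the tuple $(1,2)$ is not admissible, so $P$ and $Q$ are dependent. Write $P=aR+\zeta_1$ and $Q=bR+\zeta_2$, with $R$ nontorsion, $\zeta_1,\zeta_2$ torsion, $a>0$ and $\gcd(a,b)=1$. Let $\zeta\in B(\bar F)$ be any solution of $a\zeta+\zeta_1=0$. Then
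$$P=a(R-\zeta),\qquad Q=b(R-\zeta)+(b\zeta+\zeta_2).$$
Apply Theorem \ref{main} to $R-\zeta$ over a finite extension of $F$. As in Step 2, (\ref{radical}) gives $b\zeta+\zeta_2=0$. Since $\zeta$ may be changed by a point of order $a$, we get $a\mid b$. So $a=1$ and $Q=bP$ in $B(\bar F)$.
\end{proof}

\end{document}
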